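\documentclass[twocolumn,nofootinbib,prd]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\LL}{\mathbb{L}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Tr}{{\rm Tr}\,}

\begin{document}
\pagestyle{plain}

\title{A Sum Rule for Dirac Neutrino Masses from Supersymmetry Breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Dirac neutrino masses induced by ``wrong-Higgs'' supersymmetry breaking couplings can be expressed in terms of superpartner masses, with no unknown operator coefficient or messenger scale. A gauged $SU(4)$ joins the down-type Higgs to the lepton doublets, and the goldstino superfield to the right-handed neutrinos. Exchange of its vector multiplets gives a sum rule for the neutrino mass matrix, which holds for any lepton number conserving pattern of $SU(4)$ breaking and is not renormalized by Standard Model gauge interactions above the superpartner scale. We construct an anomaly-free model in which it reads $m_{\nu_i}=\bar v\,m^2_{\widetilde N_i}/(\sqrt3\,m_{3/2}M_{Pl})$, where $\widetilde N_i$ are the right-handed sneutrinos and $\bar v$ is the down-type Higgs expectation value, up to one flavor-independent mixing factor. The competing ``right-Higgs'' coupling vanishes to all orders in the $R$-symmetric limit. The neutrinos are exactly Dirac, the proton is stable, and the right-handed neutrinos are not thermalized.
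\end{abstract}
\maketitle

Oscillation experiments have measured two neutrino mass splittings \cite{nufit}, but it is still not known whether neutrinos are Dirac or Majorana particles. If they are Dirac particles, their couplings to the Standard Model (SM) Higgs boson are below $10^{-12}$. Supersymmetric theories already contain a number of this size, the ratio of the superpartner mass $\tilde m$ to a scale $M$ near that of unification. It is therefore natural to ask whether neutrino masses are an effect of supersymmetry breaking, and whether the connection can be made quantitative.

Many realizations of this idea are known (see e.g.~\cite{early,abel,ftheory,chen}). Demir, Everett, and Langacker \cite{del} proposed that a $U(1)'$ gauge symmetry forbids the Yukawa coupling $H_uLN$ of the right-handed neutrino superfields $N_i$, but allows the ``wrong-Higgs'' K\"ahler operator
\begin{equation}
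\label{op}
K\supset X^\dagger N_i\,{\bf C}_{ij}\,H_d^\dagger L_j+{\rm h.c.},\qquad {\bf C}\sim \frac{1}{M^2}.
\end{equation}
Here $X$ has an auxiliary component of magnitude $F\sim\tilde mM$, so that $m_\nu\sim\tilde m v_d/M$, with $v_{u,d}=\langle H^0_{u,d}\rangle$. Related operators were later obtained from Kaluza--Klein exchange in F-theory \cite{ftheory}, and from discrete $R$ symmetries with Green--Schwarz anomaly cancellation \cite{chen}. Closest to our approach is the work of Nardecchia, Romanino, and Ziegler \cite{tgm1,tgm2} on tree-level gauge mediation. They gave the general terms induced by heavy vector multiplets, found a Yukawa coupling of order $F/M^2$ among them, and remarked that it might serve for Dirac neutrinos \cite{tgm2}. To our knowledge, that suggestion has not been realized in a model.

The wrong-Higgs mechanism has three shortcomings as it stands. First, ${\bf C}$ is an unknown matrix, so the result is an order of magnitude. Second, the $U(1)'$ of \cite{del} allows ``right-Higgs'' operators that are generically at least as important as Eq.~(\ref{op}). Third, its anomalies are only assumed to cancel, and its TeV-scale gauge boson thermalizes the right-handed neutrinos. In a standard cosmology they then contribute $\Delta N_{\rm eff}\geq3\,(10.75/106.75)^{4/3}=0.14$, above the current limit of $0.107$ at 95\% C.L.~\cite{neff}.

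In this Letter, we remove these three shortcomings by enlarging $U(1)'$ to $SU(4)\times U(1)'$, with
\begin{equation}
\label{mult}
\begin{split}
\LL&=(L_1,L_2,L_3,H_d)^T\sim{\bf 4},\\
\NN&=(N_1,N_2,N_3,X)\sim\bar{\bf 4}.
\end{split}
\end{equation}
Eq.~(\ref{op}) is then a product of two gauge currents. The same vector exchange gives mass to the right-handed sneutrinos, so ${\bf C}$ can be eliminated. In the model constructed below,
\begin{equation}
\label{main}
m_{\nu_i}=\frac{\bar v\,m^2_{\widetilde N_i}}{F}
=\frac{\bar v\,m^2_{\widetilde N_i}}{\sqrt3\,m_{3/2}M_{Pl}},\qquad i=1,2,3,
\end{equation}
in which $M_{Pl}=2.4\times10^{18}$ GeV, $\bar v=v_d\cos\gamma$, and $\gamma$ is a Higgs mixing angle that can be small. The second form holds when $X$ is the only source of supersymmetry breaking. Numerically,
\begin{equation}
\frac{m_{\nu_i}}{0.024\,{\rm eV}}\simeq
\left(\frac{\bar v}{10\,{\rm GeV}}\right)
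\left(\frac{m_{\widetilde N_i}}{{\rm TeV}}\right)^{2}
\left(\frac{0.1\,{\rm GeV}}{m_{3/2}}\right).
\end{equation}

To see what is needed for the wrong-Higgs term to dominate, consider any Abelian symmetry with charges $q$, under which the superpotential has charge $q_W$. Suppose that it allows both Eq.~(\ref{op}) and $W\supset\mu H_uH_d$, where $\mu$ may be a field. Adding charges gives
\begin{equation}
q(H_d^\dagger LN)=q_X,\qquad q(\mu H_uLN)=q_W+q_X .
\end{equation}
If $X$ is neutral, $H_d^\dagger LN/M$ is allowed in $K$ and $\mu H_uLN/M$ is allowed in $W$. Each gives $m_\nu\sim\mu v_u/M$, which is $(\mu/\tilde m)\tan\beta$ times the wrong-Higgs mass.\footnote{The superpotential term was noted in \cite{del}. The operator $X^\dagger XH_d^\dagger LN$, which gives the radiative masses of \cite{del}, has the charges of $H_d^\dagger LN$ for any $q_X$.} Hence $X$ must be charged. Eq.~(\ref{mult}) provides a simple way to arrange this. The $R$ symmetry of the supersymmetry breaking sector \cite{ns} assigns charge 2 to $X$, and therefore also to the $N_i$.

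We now derive these results, beginning with the part that does not depend on the model. Let a gauge group that commutes with the SM be completely broken at a high scale, and absorb its couplings into the vector superfields $V_\alpha$. In unitary gauge, the $V$-dependent part of $K$ is $V_\alpha J_\alpha+\frac12V_\alpha{\cal M}_{\alpha\beta}V_\beta+\dots$, where $J_\alpha=\Phi^\dagger T_\alpha\Phi$ are the currents of the light fields. The positive matrix ${\cal M}$ is quadratic in the vacuum expectation values (VEVs). At low momenta the gauge kinetic terms can be dropped, and solving for $V_\alpha$ gives the known result \cite{tgm2}
\begin{equation}
\label{keff}
\delta K=-\tfrac12\,J_\alpha({\cal M}^{-1})_{\alpha\beta}J_\beta .
\end{equation}
We assume that (i) the vacuum conserves a lepton number, which is the sum of a gauge generator and a charge commuting with the gauge group; (ii) $\langle X\rangle=-\theta^2F$, with $F>0$, is the only $F$ term charged under the group; and (iii) exchange of heavy chiral fields does not contribute to the quartic K\"ahler terms containing $X$. All three conditions hold in the model below.

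By (i), ${\cal M}$ does not mix generators of different lepton number. Eq.~(\ref{op}) can thus come only from generators with one unit of lepton number, and an Abelian group has none. Suppose the multiplets in question contain just the four doublets and four singlets of Eq.~(\ref{mult}). For ${\bf C}$ to have rank three, these generators must connect $H_d$ to three independent combinations of the $L_i$. Together with their adjoints they then generate $su(4)$, so $SU(4)$ is the smallest possible group. Because $N_i$ and $L_i$ have opposite lepton numbers, the singlets form the representation conjugate to that of the doublets.\footnote{Grouping $H_d$ with the $L_i$ is familiar from $R$-parity violation \cite{rpv}. For one family, the pairing in Eq.~(\ref{mult}) is that of the $SU(2)_I$ subgroup of $E_6$ \cite{e6}.}

Take the group to act on $\LL$ and $\NN$ as $SU(4)$ or $U(4)$, with an arbitrary Higgs sector. The currents that carry lepton number are
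\begin{equation}
{\cal J}_i=H_d^\dagger L_i-N_i^\dagger X+\dots,
\end{equation}
where the dots involve other fields. Their contribution to Eq.~(\ref{keff}) is $-{\cal J}_i^\dagger{\bf C}_{ij}{\cal J}_j$ for some positive Hermitian matrix ${\bf C}$. With $N$ a row and $L$ a column, this contains
\begin{equation}
\label{cc}
\left(X^\dagger N\,{\bf C}\,H_d^\dagger L+{\rm h.c.}\right)-X^\dagger X\,N{\bf C}N^\dagger .
\end{equation}
The remaining generators are block diagonal, ${\rm diag}({\bf t},\tau)$, and have currents
\begin{equation}
L^\dagger{\bf t}L-N{\bf t}N^\dagger+\tau\,(H_d^\dagger H_d-X^\dagger X)+\dots
\end{equation}
The fields $L$ and $N$ enter each of them with opposite signs. Their terms proportional to $X^\dagger X$ therefore have the form
\begin{equation}
\label{nc}
-X^\dagger X\,\left(L^\dagger{\bf\Delta}L-N{\bf\Delta}N^\dagger\right),
\end{equation}
for some Hermitian ${\bf\Delta}$. Inserting $\langle X\rangle$ in Eqs.~(\ref{cc}) and (\ref{nc}), and absorbing a sign in $N$, we obtain
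\begin{equation}
\begin{split}
-{\cal L}\supset{}&\left(\psi_N{\bf Y}_\nu H_d^\dagger\psi_L+{\rm h.c.}\right)\\
&+\widetilde N{\bf m}^2_{\widetilde N}\widetilde N^\dagger
+\widetilde L^\dagger\,\delta{\bf m}^2_{\widetilde L}\,\widetilde L,
\end{split}
\end{equation}
with
\begin{equation}
{\bf Y}_\nu=F{\bf C},\quad
{\bf m}^2_{\widetilde N}=F^2({\bf C}-{\bf\Delta}),\quad
\delta{\bf m}^2_{\widetilde L}=F^2{\bf\Delta}.
\end{equation}
Eliminating ${\bf C}$ and ${\bf\Delta}$ gives the sum rule
\begin{equation}
\label{sumrule}
F\,{\bf Y}_\nu={\bf m}^2_{\widetilde N}+\delta{\bf m}^2_{\widetilde L},
\end{equation}
in which $\delta{\bf m}^2_{\widetilde L}$ is the slepton mass generated at the matching scale. It is independent of the gauge couplings, and of the representations and VEVs that break the group.

The matching scale will lie some eleven decades above $\tilde m$, so one might expect large corrections from running. They are absent because $H_d^\dagger L_i$ is a nearly conserved current. Below the matching scale, $N$ and $X$ have no gauge or Yukawa interactions. At first order in ${\cal M}^{-1}$ they act as background fields, and ${\bf m}^2_{\widetilde N}$ does not run. They enter the doublet kinetic term as $\LL^\dagger e^{\cal V}\LL$, with ${\cal V}_{4j}=X^\dagger(N{\bf C})_j$.

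If the down-type Yukawa matrices ${\bf Y}_d$ and ${\bf Y}_e$ vanish, all dimensionless couplings respect the $SU(4)$ acting on $\LL$, and ${\cal V}$ is a background gauge field for this symmetry. Its off-diagonal currents have no anomaly with the SM gauge fields. Divergences can then only multiply $\LL^\dagger e^{\cal V}\LL$ by a common factor, which is removed by normalizing $\LL$. Thus, above $\tilde m$, ${\bf Y}_\nu$ does not run at any order in the SM gauge couplings or the top Yukawa coupling.

The remaining running follows from the one-loop equation for the K\"ahler metric, $16\pi^2dZ_{\bar pq}/dt=-W^*_{\bar p\bar r\bar s}Z^{\bar rk}Z^{\bar sl}W_{qkl}$, where $t$ is the logarithm of the scale. For $W\supset E^c{\bf Y}_eLH_d$, the entry $Z_{\bar H_dL}$ contributes $-2{\bf Y}_\nu{\bf Y}_e^\dagger{\bf Y}_e$. Adding the wave function terms of $H_d$ and $L$ gives\footnote{This agrees with the Yukawa terms, per current, in the running of the Majorana operator $(H_d^\dagger L)^2$ \cite{bjr}. That operator does have a gauge anomalous dimension.}
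\begin{equation}
\label{rge}
16\pi^2\frac{d{\bf Y}_\nu}{dt}={\bf Y}_\nu
\left[\Tr(3{\bf Y}_d^\dagger{\bf Y}_d+{\bf Y}_e^\dagger{\bf Y}_e)-{\bf Y}_e^\dagger{\bf Y}_e\right].
\end{equation}

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{lccccc}
 & SM & $SU(4)$ & $Q'$ & $R$ & $\ell_0$\\
\hline
$\LL$ & $({\bf1},{\bf2},-1/2)$ & ${\bf4}$ & $1$ & $1$ & $0$\\
$\NN$ & $({\bf1},{\bf1},0)$ & $\bar{\bf4}$ & $-1$ & $2$ & $0$\\
$\EE$ & $({\bf1},{\bf1},1)$ & $\bar{\bf4}$ & $-1$ & $0$ & $0$\\
$Q_i$ & $({\bf3},{\bf2},1/6)$ & ${\bf1}$ & $-4/9$ & $5/9$ & $0$\\
$U_i$ & $(\bar{\bf3},{\bf1},-2/3)$ & ${\bf1}$ & $4/9$ & $4/9$ & $0$\\
$D_i$ & $(\bar{\bf3},{\bf1},1/3)$ & ${\bf1}$ & $4/9$ & $4/9$ & $0$\\
$H_u,\bar H$ & $({\bf1},{\bf2},1/2)$ & ${\bf1}$ & $0$ & $1$ & $0$\\
$H$ & $({\bf1},{\bf2},-1/2)$ & ${\bf1}$ & $0$ & $1$ & $0$\\
$E_i$ & $({\bf1},{\bf1},1)$ & ${\bf1}$ & $0$ & $0$ & $-1$\\
$\bar E^a$ & $({\bf1},{\bf1},-1)$ & ${\bf1}$ & $0$ & $2$ & $\epsilon_a$\\
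$\phi_a$ & $({\bf1},{\bf1},0)$ & ${\bf4}$ & $1$ & $0$ & $-\epsilon_a$\\
$\bar\phi^a$ & $({\bf1},{\bf1},0)$ & $\bar{\bf4}$ & $-1$ & $0$ & $\epsilon_a$\\
$S^a_b$ & $({\bf1},{\bf1},0)$ & ${\bf1}$ & $0$ & $2$ & $\epsilon_a-\epsilon_b$
\end{tabular}
\end{ruledtabular}
\caption{\label{tab}Chiral superfields, with $i=1,2,3$, $a,b=1,\dots,4$, and $\epsilon=(1,1,1,0)$. $Q'$ is the gauged $U(1)'$ charge, and $R$ and $\ell_0$ are global charges.}
\end{table}

We next construct a renormalizable model, with the fields of Table~\ref{tab}. Under the SM they form three families, vectorlike pairs, and singlets, so the SM anomalies cancel. The other gauge and gravitational anomalies that are not trivially zero are proportional to
\begin{align}
SU(4)^3,\ SU(4)^2Q'&:\ 2-1-1,\nonumber\\
SU(4)^2Y&:\ 2(-\tfrac12)+1,\nonumber\\
SU(3)^2Q'&:\ \tfrac49(-2+1+1),\nonumber\\
SU(2)^2Q'&:\ 4-9\cdot\tfrac49,\\
Y^2Q'&:\ 4(\tfrac12-1)-\tfrac43(\tfrac16-\tfrac43-\tfrac13),\nonumber\\
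YQ'^2&:\ 4(-1+1)+3(\tfrac49)^2(1-2+1),\nonumber\\
Q'^n&:\ 4(2-1-1)-3(\tfrac49)^n(6-3-3),\nonumber
\end{align}
with $n=1,3$. All of them vanish. The anomalies of $R$ with $SU(3)$, $SU(2)$, and $SU(4)$, including the gauginos, vanish as well:
\begin{equation}
\label{ranom}
3-3(\tfrac49+\tfrac59)=2-\tfrac92\cdot\tfrac49=4+\tfrac12(1-1-8)=0 .
\end{equation}
The charge $\ell_0$ is carried only by conjugate pairs of fields, with opposite signs, and so has no anomalies.\footnote{It may therefore be gauged and broken to a $Z_n$ with $n\geq3$, which still forbids Majorana masses. Similarly, the discrete transformation $e^{2\pi iR/n}$ forbids every operator that violates $R$ by fewer than $n$ units.}

The superpotential is\footnote{This is the most general renormalizable form, apart from a coupling $QU\bar H$ that plays no role and linear redefinitions of the fields. Redefining $S$ changes only its kinetic term, which does not enter the result.}
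\begin{align}
\label{W}
W={}&\kappa\,S^a_b\,(\bar\phi^b\phi_a-f_a^2\delta^b_a)+m\,\NN\phi_4\nonumber\\
&+\bar H\,(M_HH+h\,\bar\phi^4\LL)+\mu_0H_uH\nonumber\\
&+U{\bf Y}_uQH_u+D{\bf y}_dQH+y\,(\EE\LL)H\nonumber\\
&+\bar E^j({\bf h}_{jk}\,\EE\phi_k+{\bf M}_{jk}E_k)+h_4\bar E^4\,\EE\phi_4 .
\end{align}
We take $m$ and $\mu_0$ to be far below the other masses, which is technically natural, and we include no Fayet--Iliopoulos term.

Set $m=0$ at first, and regard $\phi$ and $\bar\phi$ as $4\times4$ matrices. With the matter and Higgs doublet fields at the origin, the $F$ terms require $S=0$ and $\bar\phi\phi=f^2$, where $f={\rm diag}(f_a)>0$. The $D$ terms require $\phi\phi^\dagger=\bar\phi^\dagger\bar\phi$. Together these imply $(\phi^\dagger\phi)^2=f^4$, so $\phi=\bar\phi=f$ up to a gauge transformation. Sixteen of the 32 components are eaten, and the other sixteen pair with $S$.

Two exact selection rules survive. The generator $T={\rm diag}(1,1,1,0)=\frac34Q'+\frac14{\rm diag}(1,1,1,-3)$ is broken, but $T+\ell_0$ annihilates the VEVs. On the light fields it equals $L-B$, so the neutrinos are exactly Dirac. In addition, the product of $e^{i\pi Q'/2}$ and the central element $e^{-i\pi/2}$ of $SU(4)$ acts as $e^{-2\pi iB/3}$ on the quarks and trivially on all other fields. This unbroken gauge transformation enforces $\Delta B=0$ mod 3, so the proton is stable whatever higher-dimensional operators are added.\footnote{For other gauge origins of this selection rule, see \cite{triality}.}

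The charged fermion Yukawa couplings come from mixing with heavy states, as in models of gauged flavor \cite{grv}. The field $\bar H$ pairs with $M_HH+hf_4\LL_4$, leaving a light doublet $H_d$ with
\begin{equation}
\LL_4=\cos\gamma\,H_d,\quad H=-\sin\gamma\,H_d,\quad \tan\gamma=\frac{hf_4}{M_H}.
\end{equation}
Hence ${\bf Y}_d=-{\bf y}_d\sin\gamma$ and $\mu=-\mu_0\sin\gamma$. In the currents, $H_d$ is replaced by $\cos\gamma\,H_d$, so the neutrino mass matrix is $\bar vF{\bf C}$ with $\bar v=v_d\cos\gamma$.

The last line of Eq.~(\ref{W}) makes $\EE_4$ heavy and imposes $\EE_i=-{\bf\Xi}_{ik}E_k$, where ${\bf\Xi}_{ik}=({\bf h}^{-1}{\bf M})_{ik}/f_i$. Normalizing the three light combinations gives
\begin{equation}
{\bf Y}_e^T=y\sin\gamma\;{\bf\Xi}\,(1+{\bf\Xi}^\dagger{\bf\Xi})^{-1/2}.
\end{equation}
Since ${\bf\Xi}$ is arbitrary, ${\bf Y}_e$ can be any matrix with singular values below $|y\sin\gamma|$. The charged lepton masses and an arbitrary lepton mixing matrix can therefore be accommodated.

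Now restore $m$, which we take to be positive. It breaks supersymmetry, because $\partial W/\partial\NN=m\phi_4$ cannot vanish while $\bar\phi\phi$ is invertible (a similar term was used in \cite{tgm1}). We use a complexified gauge transformation to set $\phi=f$, after which the $S$ equation sets $\bar\phi=f$. The light fields are those of the minimal supersymmetric SM (MSSM), together with $N_i$ and $X$, and
\begin{equation}
W_{\rm eff}=W_{\rm MSSM}+FX,\qquad F=mf_4 .
\end{equation}
The field $\NN$ has no trilinear couplings, so condition (iii) holds. With $V$ a Hermitian $4\times4$ matrix, the $V$-dependent part of $K$ is
\begin{equation}
2\,\Tr(f^2\cosh V)+\Tr(VJ)+\dots,
\end{equation}
with
\begin{equation}
\begin{split}
J_{ab}={}&\LL_b^\dagger\LL_a-\NN_a^\dagger\NN_b-\EE_a^\dagger\EE_b\\
&+\tfrac19\delta_{ab}\,(U^\dagger U+D^\dagger D-Q^\dagger Q).
\end{split}
\end{equation}
The quadratic term is $\frac12\sum_{a,b}(f_a^2+f_b^2)|V_{ab}|^2$. Hence $V_{ab}=-J_{ab}/(f_a^2+f_b^2)$, and
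\begin{equation}
\label{kmodel}
\delta K=-\sum_{a,b}\frac{|J_{ab}|^2}{2(f_a^2+f_b^2)} .
\end{equation}
The $(i4)$ and $(4i)$ terms give ${\bf C}_{ij}=\delta_{ij}/(f_i^2+f_4^2)$. The bilinear $X^\dagger X$ occurs only in $J_{44}$, which contains neither $L_i$ nor $N_i$, so ${\bf\Delta}=0$. We conclude that
\begin{equation}
\label{masses}
m_{\nu_i}=\frac{m\,\bar v\,f_4}{f_i^2+f_4^2},\qquad
m^2_{\widetilde N_i}=\frac{m^2f_4^2}{f_i^2+f_4^2},
\end{equation}
which establishes Eq.~(\ref{main}) at tree level. The term $-J_{44}^2/4f_4^2$ also gives
\begin{equation}
\label{soft}
\begin{gathered}
m_X^2=m^2,\qquad \delta m^2_{H_d}=-\tfrac12m^2\cos^2\gamma,\\
\delta m^2_{\widetilde Q}=-\delta m^2_{\widetilde U}=-\delta m^2_{\widetilde D}=\tfrac1{18}m^2 .
\end{gathered}
\end{equation}
The scalars $X$ and $\widetilde N_i$ are thus stabilized at the origin, as conditions (i) and (ii) require. No flavor-violating squark or charged slepton masses arise at this order.\footnote{Kinetic mixing of $U(1)'$ with hypercharge adds scalar masses proportional to $Y$. It does not affect Eq.~(\ref{masses}).}

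Eq.~(\ref{masses}) can be checked directly in the full theory. For each $i$, take as rows the fermions $\nu_i$, $(\phi_4)^i$, and $(\bar\phi^i)_4$. Take as columns $N_i$, the gaugino connecting components $i$ and $4$, and $S^4_i$. In terms of the $SU(4)$ coupling $g$, their mass matrix is
\begin{equation}
\begin{pmatrix}
0 & g\bar v & 0\\
m & gf_4 & \kappa f_i\\
0 & -gf_i & \kappa f_4
\end{pmatrix}.
\end{equation}
Its determinant has modulus $g\kappa m\bar vf_4$, and the two heavy masses have product $g\kappa(f_i^2+f_4^2)$ at leading order. The ratio is $m_{\nu_i}$, with $g$ and $\kappa$ cancelling. The mechanism is thus a Dirac seesaw mediated by gauginos. Likewise, the scalar potential contains $|m\widetilde N_i+\kappa f_iS^4_i|^2+|\kappa f_4S^4_i|^2$, and minimizing over $S^4_i$ reproduces $m^2_{\widetilde N_i}$.

No other operator competes with Eq.~(\ref{masses}). All $R$ charges in Table~\ref{tab} are nonnegative, so a superpotential term containing $\NN$ can otherwise contain only $\phi$, $\bar\phi$, $\EE$, and $E$. Hypercharge excludes the last two. Therefore $W$ contains no neutrino Yukawa coupling at any order in $1/M_{Pl}$. More generally, the fermions $\psi_L$ and $\psi_N$ have $R=0$ and $R=1$, so
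\begin{equation}
\label{select}
R(H_d^\dagger\psi_L\psi_N)=0,\qquad R(H_u\psi_L\psi_N)=2 .
\end{equation}
While $R$ is unbroken, the right-Higgs coupling cannot be generated by K\"ahler operators or by loops. By Eq.~(\ref{ranom}), it cannot be generated by instantons either.\footnote{This reverses the situation for the charged fermions of the MSSM, whose wrong-Higgs couplings are the ones that violate $R$ \cite{hm}.} Planck-suppressed operators that conserve $R$ correct Eq.~(\ref{main}) only at relative order $f_a^2/M_{Pl}^2$.

Gaugino masses and the cancellation of the vacuum energy both require $R$ to be broken. For the former, we add ordinary gauge mediation messengers $\Psi+\bar\Psi$ in the ${\bf5}+\bar{\bf5}$ of $SU(5)$, following \cite{mn}:
\begin{equation}
W\supset(M_\Psi+\lambda X)\,\Psi\bar\Psi,\qquad \Lambda\equiv\lambda F/M_\Psi .
\end{equation}
The operator $\NN\phi_4\Psi\bar\Psi/M_{Pl}$ gives $\lambda=f_4/M_{Pl}$, and $M_\Psi$ breaks $R$. The messengers generate gaugino and sfermion masses of order $(\alpha/4\pi)\Lambda$, which can outweigh the negative terms in Eq.~(\ref{soft}). They give no such masses to the SM singlets $\widetilde N_i$. Their effect on the doublets is $SU(4)$ symmetric, so ${\bf Y}_\nu$ is unchanged across the messenger threshold, up to terms of order $\lambda^2$.

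The leading tree-level effect of $R$ breaking on the neutrinos comes from a displacement of $X$. The messenger loop gives the potential $(5\lambda^2F^2/16\pi^2)\ln|M_\Psi+\lambda X|^2$, and supergravity gives the linear term $-2m_{3/2}FX+{\rm h.c.}$ \cite{kitano}. Balancing these against $m^2|X|^2$, we find
\begin{equation}
|\langle X\rangle|\leq\frac{bF}{m^2},\qquad b=2m_{3/2}+\frac{5\lambda^2\Lambda}{16\pi^2},
\end{equation}
to leading order in $b\Lambda/m^2$. Eq.~(\ref{op}) now contains $\langle X\rangle^\dagger F_{H_d}^\dagger\psi_L\psi_N$, with $|F_{H_d}|=|\mu|v_u$. This is a right-Higgs mass, of relative size
\begin{equation}
\label{rbreak}
\frac{|\delta m_{\nu_i}|}{m_{\nu_i}}=\frac{|\mu\langle X\rangle|}{F}\tan\beta\leq\frac{|\mu|\,b}{m^2}\tan\beta .
\end{equation}

As an example, take $m=2$ TeV, $f_4=3.4\times10^{14}$ GeV, and $f_i^2/f_4^2=(35,10,1)$. We choose $\tan\beta=10$ and $\sin\gamma=0.15$, which allows the $\tau$ mass for $y=1$ and gives $\cos\gamma=0.99$ and $\bar v\simeq17$ GeV. Eq.~(\ref{masses}) yields
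\begin{equation}
\begin{split}
m_{\nu_i}&=(2.8,\ 9.1,\ 50)\ {\rm meV},\\
m_{\widetilde N_i}&=(0.33,\ 0.60,\ 1.41)\ {\rm TeV},
\end{split}
\end{equation}
with $m_{3/2}=0.16$ GeV. The splittings are $\Delta m^2_{21}=7.5\times10^{-5}\,{\rm eV}^2$ and $\Delta m^2_{31}=2.5\times10^{-3}\,{\rm eV}^2$, as observed \cite{nufit}. For $M_\Psi=10^8$ GeV one has $\Lambda\simeq10^6$ GeV and $b\Lambda/m^2\simeq0.08$. The squark masses are then several TeV, well above $m/\sqrt{18}$.

The corrections in this example are small. Eq.~(\ref{rbreak}) gives $3\times10^{-3}$ for $\mu=4$ TeV. The running in Eq.~(\ref{rge}) is below $1\%$, and Planck-suppressed terms are of order $10^{-6}$. We have not computed the one-loop threshold corrections at $f_a$ and at $\tilde m$, which we expect to be a few percent. Below $\tilde m$ the neutrino masses run as in the SM.

The ratios $f_i/f_4$ and the mixing angles are fitted, so the model does not predict the oscillation parameters. It predicts their relation to the superpartner spectrum. The right-handed sneutrinos have the same mass ordering as the neutrinos, and
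\begin{equation}
\frac{m^4_{\widetilde N_2}-m^4_{\widetilde N_1}}{|m^4_{\widetilde N_3}-m^4_{\widetilde N_1}|}
=\frac{\Delta m^2_{21}}{|\Delta m^2_{31}|}\simeq0.03
\end{equation}
for any $F$, $\gamma$, and $\tan\beta$. Given $\bar v$ and the neutrino masses, one sneutrino mass fixes the other two and the gravitino mass. A direct test will be difficult, because the $\widetilde N_i$ couple very weakly.

The same weakness avoids the limit on $N_{\rm eff}$. The right-handed neutrinos couple to the Higgs field and to the goldstino with strength $m^2_{\widetilde N_i}/F\leq3\times10^{-12}$ in the example. The ratio of the resulting reaction rates to the expansion rate at temperature $T$ is at most of order $Y_\nu^2M_{Pl}/T$, which is below $10^{-6}$ down to the weak scale. For the contact interactions of Eq.~(\ref{kmodel}) the ratio is of order $T^3M_{Pl}/f_4^4$. The right-handed neutrinos therefore stay out of equilibrium for reheating temperatures well below $10^{13}$ GeV.

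Some matters are left open. The $R$ symmetry is imposed rather than gauged. The small parameters $m$ and $\mu$, and the soft Higgs mixing term $B\mu$, are inputs, whereas the $U(1)'$ of \cite{del} also addresses the $\mu$ problem. The vacuum is only a local minimum, as is common in gauge mediation, and we have not computed its lifetime. Finally, the heavy leptons and doublets do not fill $SU(5)$ multiplets, and so shift the unification of gauge couplings.

To summarize, we have obtained the wrong-Higgs neutrino coupling from gauge interactions. Joining $H_d$ to the lepton doublets and $X$ to the right-handed neutrinos replaces the estimate $m_\nu\sim\tilde mv_d/M$ by the matrix relation Eq.~(\ref{sumrule}), which is independent of the symmetry breaking sector and is protected from gauge running. In an explicit anomaly-free model, this coupling is the only source of neutrino mass up to small $R$-breaking effects, and each neutrino mass is determined by a sneutrino mass, the gravitino mass, and a Higgs VEV. The model also keeps the neutrinos exactly Dirac, stabilizes the proton, and leaves the right-handed neutrinos unthermalized.

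\begin{thebibliography}{99}

\bibitem{nufit}
I.~Esteban {\it et al.}, JHEP {\bf 12}, 216 (2024) [arXiv:2410.05380].

\bibitem{early}
N.~Arkani-Hamed, L.~J.~Hall, H.~Murayama, D.~R.~Smith, and N.~Weiner, Phys.\ Rev.\ D {\bf 64}, 115011 (2001) [hep-ph/0006312];
F.~Borzumati and Y.~Nomura, Phys.\ Rev.\ D {\bf 64}, 053005 (2001) [hep-ph/0007018].

\bibitem{abel}
S.~Abel, A.~Dedes, and K.~Tamvakis, Phys.\ Rev.\ D {\bf 71}, 033003 (2005) [hep-ph/0402287].

\bibitem{ftheory}
V.~Bouchard, J.~J.~Heckman, J.~Seo, and C.~Vafa, JHEP {\bf 01}, 061 (2010) [arXiv:0904.1419].

\bibitem{chen}
M.-C.~Chen, M.~Ratz, C.~Staudt, and P.~K.~S.~Vaudrevange, Nucl.\ Phys.\ B {\bf 866}, 157 (2013) [arXiv:1206.5375].

\bibitem{del}
D.~A.~Demir, L.~L.~Everett, and P.~Langacker, Phys.\ Rev.\ Lett.\ {\bf 100}, 091804 (2008) [arXiv:0712.1341].

\bibitem{tgm1}
M.~Nardecchia, A.~Romanino, and R.~Ziegler, JHEP {\bf 11}, 112 (2009) [arXiv:0909.3058].

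\bibitem{tgm2}
M.~Nardecchia, A.~Romanino, and R.~Ziegler, JHEP {\bf 03}, 024 (2010) [arXiv:0912.5482], Eqs.~(13), (14), and (16).

\bibitem{neff}
S.~Goldstein and J.~C.~Hill, arXiv:2603.13226.

\bibitem{ns}
A.~E.~Nelson and N.~Seiberg, Nucl.\ Phys.\ B {\bf 416}, 46 (1994).

\bibitem{rpv}
L.~J.~Hall and M.~Suzuki, Nucl.\ Phys.\ B {\bf 231}, 419 (1984);
T.~Banks, Y.~Grossman, E.~Nardi, and Y.~Nir, Phys.\ Rev.\ D {\bf 52}, 5319 (1995).

\bibitem{e6}
D.~London and J.~L.~Rosner, Phys.\ Rev.\ D {\bf 34}, 1530 (1986).

\bibitem{bjr}
A.~Brignole, F.~R.~Joaquim, and A.~Rossi, JHEP {\bf 08}, 133 (2010) [arXiv:1007.1942], Eq.~(5);
J.~A.~Casas, J.~R.~Espinosa, and I.~Navarro, Phys.\ Rev.\ Lett.\ {\bf 89}, 161801 (2002) [hep-ph/0206276].

\bibitem{triality}
L.~E.~Ib\'a\~nez and G.~G.~Ross, Nucl.\ Phys.\ B {\bf 368}, 3 (1992);
J.~Davighi, A.~Greljo, and A.~E.~Thomsen, Phys.\ Lett.\ B {\bf 833}, 137310 (2022) [arXiv:2202.05275].

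\bibitem{grv}
B.~Grinstein, M.~Redi, and G.~Villadoro, JHEP {\bf 11}, 067 (2010) [arXiv:1009.2049];
R.~Alonso {\it et al.}, JHEP {\bf 12}, 119 (2016) [arXiv:1609.05902].

\bibitem{hm}
H.~E.~Haber and J.~D.~Mason, Phys.\ Rev.\ D {\bf 77}, 115011 (2008) [arXiv:0711.2890].

\bibitem{mn}
H.~Murayama and Y.~Nomura, Phys.\ Rev.\ Lett.\ {\bf 98}, 151803 (2007) [hep-ph/0612186].

\bibitem{kitano}
R.~Kitano, Phys.\ Lett.\ B {\bf 641}, 203 (2006) [hep-ph/0607090].

\end{thebibliography}

\end{document}
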